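# The Failure of Intrinsic Formality for Chain $E_n$-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n$-Poisson operad $\mathsf{Pois}_n$ is not intrinsically formal as an operad in dg-modules, for every $n\geq 2$ and over every field of characteristic zero. In particular, there is a non-formal dg-operad whose homology is the Gerstenhaber operad. For $n\geq3$, we obtain families of pairwise inequivalent operads with homology $\mathsf{Pois}_n$, parametrized by projective spaces of arbitrarily large dimension. These operads have a unit and an involution. The Hopf structure is therefore indispensable in the intrinsic formality theorem of Fresse and Willwacher. Our examples come from Maurer–Cartan elements in the complex of disconnected oriented graphs.

## Introduction

The chain operad of little $n$-discs is formal in characteristic zero, by results of Tamarkin [T] and Kontsevich [K, LV]. It is this chain-level statement that enters deformation quantization. Fresse and Willwacher [FW] found a stronger property in the category of Hopf cooperads. For $n\geq 3$, a Hopf $\Lambda$-cooperad with the cohomology of the little $n$-discs operad is automatically formal, provided that it carries a suitable involution when $4\mid n$. They left the case $n=2$ open.

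Many operads that occur in algebra have no evident Hopf structure, so one would like to know whether homology alone characterizes the *chain* operad of little discs. We show that it does not, in any dimension $n\geq 2$.

The closest earlier result is Willwacher's computation of the cohomology of the deformation complex of $\mathsf{Pois}_n$ [W1, Theorem 1.3]. This cohomology is a symmetric algebra on graph cohomology and one additional class. Products of graph classes thus give first-order deformations, but the obstruction groups contain such products too. The recent computations of the lowest degree of graph cohomology [O, W3, NW] do not decide whether these deformations extend. Our main work is to show that many of them do. In positive characteristic, the little discs operad itself can fail to be formal [S], which is a different phenomenon.

We do not settle the Hopf version of the problem for $n=2$, and we do not classify all dg-operads with homology $\mathsf{Pois}_n$.

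### Background

We work over a field $\Bbbk$ of characteristic zero, with upper gradings. The operad $\mathsf{Pois}_n$ is generated by a commutative product $\mu$ and a bracket $\lambda$ of degree $1-n$. An operad is *unitary* if its component of arity zero is $\Bbbk$, and $\mathsf{Pois}_n^+$ denotes the unitary extension of $\mathsf{Pois}_n$. Two dg-operads are *equivalent* if a chain of quasi-isomorphisms connects them.

We call a unitary dg-operad $\mathsf P$, concentrated in degrees $\leq 0$, an *exotic chain $E_n$-operad* if $H^*(\mathsf P)\cong\mathsf{Pois}_n^+$ while the part of $\mathsf P$ of positive arity is not equivalent to $\mathsf{Pois}_n$.

### The existence of exotic operads

**Theorem A.** *Exotic chain $E_n$-operads exist for every $n\geq2$.*

**Theorem B.** *Let $n\geq 3$ and $N,R\geq 1$. There are pairwise inequivalent exotic chain $E_n$-operads $\mathsf P_x$, indexed by the points $x\in\mathbb P^N(\Bbbk)$, such that:*

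1. *each $\mathsf P_x$ has an involution which acts in homology by $\mu\mapsto\mu$ and $\lambda\mapsto-\lambda$;*
2. *the minimal model of each $\mathsf P_x$ agrees with that of $\mathsf{Pois}_n$ in arities $1,\dots,R$.*

### The statements in terms of graph cohomology

Let $GC_n^2$ be Kontsevich's complex of connected graphs whose vertices are at least bivalent. A graph with $e$ edges and loop order $g$ has degree $e-ng$. We set
$$\mathcal H=\bigoplus_{g\geq1}H^*(GC_n^2)_g[-n-1],$$
so that such a graph has degree $e-ng+n+1$ in $\mathcal H$. A monomial in the graded symmetric algebra $\mathbb S(\mathcal H)$, with factors of loop orders $g_i$, has *weight* $1+\sum_i(g_i-1)$.

Let $\mathsf M$ be the minimal model of $\mathsf{Pois}_n$. In §2, we construct a weight-preserving injection
$$\kappa:\mathbb S^{\geq2}(\mathcal H)[n+1]\longrightarrow H^*(\operatorname{Der}\mathsf M).$$
An element $\xi\neq0$ of degree $n+2$ in $\mathbb S^{\geq2}(\mathcal H)$, homogeneous in weight, is called *realizable* if $\kappa(\xi)$ is the first obstruction to the formality of an exotic chain $E_n$-operad, in the sense of §0.2.

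**Theorem A′.** *Let $n\geq 2$ be even, and let $\tau\in\mathcal H$ be the class, of degree $2$, of the loop with one edge. Then $\tau^{(n+2)/2}$ is realizable.*

**Theorem B′.** *Let $\theta_1,\theta_2,\theta_3\in\mathcal H$ be homogeneous classes of odd degree. Every nonzero multiple of $\theta_1\theta_2\theta_3$ which has degree $n+2$ and is homogeneous in weight is realizable.*

The model for Theorem B′ is elementary. A polyvector field divisible by three vector fields of odd degree has zero Schouten square, because every term of this square still contains one of the three factors twice. We carry this observation over to the deformation complex of the operad, to all orders.

### Plan of the paper

In §0, we define the first obstruction to formality. In §1, we study two operads of oriented graphs. The second is a variant of the model of $\mathsf{Pois}_n$ introduced by Willwacher [W2]. We compute their homology by the method of long edges used in [LV, W1].

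In §2, we construct $\kappa$. This extends the argument of [W2] to disconnected graphs; see [MW] for the related action on Lie bialgebras. In §3, we solve the Maurer–Cartan equation. We do this in an auxiliary Lie algebra whose obstruction groups are much smaller than those of $\mathsf{Pois}_n$. This step was suggested by the Poisson structures on deformation complexes found by Tamarkin (see [CW]), although we do not use those results. We assemble the proofs in §4.

## 0. Background and the first obstruction to formality

**0.1. Conventions.** We fix $n\geq2$ and put $d=n+1$. Operads have no term of arity zero until §4. A sign $\pm$ is a Koszul sign. We often use that a filtered map between complexes with complete filtrations $F^0\supset F^1\supset\cdots$ is a quasi-isomorphism if its associated graded map is one.

**0.2. Recollections (The minimal model).** The operad $\mathsf{Pois}_n$ is Koszul. It is its own Koszul dual up to suspension, with $\mu$ and $\lambda$ exchanged [GJ]. Its minimal model $\mathsf M=(\mathsf F,\delta)$ is the cobar construction of the Koszul dual cooperad, and is finite dimensional in each arity.

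The number of brackets defines a *weight* grading on $\mathsf M$. A generator of arity $r$ and weight $w$ has degree $(1-n)w-(r-2)$. Hence a map of degree $i$ and weight $W$ sends generators to trees with
$$1+i+(n-1)W\tag{1}$$
vertices.

A *perturbation* is a differential $\delta'=\delta+\delta_W+\delta_{W+1}+\cdots$ on $\mathsf F$, where $W\geq1$ and $\delta_j$ is a derivation of weight $j$. Then $\delta_W$ is a cocycle in $\operatorname{Der}\mathsf M$. When its class is nonzero, we call it the *first obstruction to the formality* of $(\mathsf F,\delta')$, or of any equivalent operad. The next proposition follows the classical argument of Halperin and Stasheff [HS].

**0.3. Proposition.** *Let $\delta'=\delta+\delta'_W+\cdots$ and $\delta''=\delta+\delta''_W+\cdots$ be perturbations. If $(\mathsf F,\delta')$ and $(\mathsf F,\delta'')$ are equivalent, then $[\delta''_W]=c[\delta'_W]$ for some $c\in\Bbbk^\times$.*

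*Proof.* Both operads are minimal, so there is an isomorphism $\phi$ between them [M]. By (1), it has no component of negative weight, and its component of weight zero is linear on generators. This component is an automorphism of the Koszul dual cooperad, so it comes from a rescaling $(\mu,\lambda)\mapsto(s\mu,t\lambda)$. Conjugation by this rescaling multiplies a derivation of weight $W$ by $(t/s)^W$.

We may therefore assume that $\phi=\exp(x_j+x_{j+1}+\cdots)$, where $j\geq1$ and $x_i$ is a derivation of weight $i$. If $j<W$, then $[\delta,x_j]=0$. Conjugation by $\exp(x_j)$ then leaves $\delta'$ unchanged in weights $\leq W$, so we can increase $j$. Once $j\geq W$, the difference $\delta''_W-\delta'_W$ is a coboundary. ∎

**0.4. Lemma.** *Let $(\mathsf G,\partial)$ be a dg-operad with a non-negative weight grading, and let $\alpha_0:\mathsf M\to\mathsf G$ be a weight-preserving quasi-isomorphism. Let $D=D_W+D_{W+1}+\cdots$ be a series of derivations of degree $1$, indexed by weight, with $W\geq1$ and $(\partial+D)^2=0$. Then the weight completion $(\hat{\mathsf G},\partial+D)$ has homology operad $\mathsf{Pois}_n$. It is equivalent to $(\mathsf F,\delta')$ for a perturbation such that $\alpha_0\delta_W$ is cohomologous to $D_W\alpha_0$ in $\operatorname{Der}(\mathsf M,\mathsf G)$.*

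*Proof.* The map $\operatorname{Der}\mathsf M\to\operatorname{Der}(\mathsf M,\mathsf G)$ is a quasi-isomorphism in each weight, as we see by filtering by arity. We construct $\delta'$ and a morphism $\alpha=\alpha_0+\alpha_W+\cdots$ by induction on the weight.

Suppose that $\delta'^2$ and $(\partial+D)\alpha-\alpha\delta'$ vanish in weights $<j$. Their components of weight $j$ form a cocycle in the cone of the above quasi-isomorphism. A primitive of this cocycle supplies $\delta_j$ and $\alpha_j$. For $j=W$, this gives the stated relation. The resulting map $\alpha$ is a quasi-isomorphism by §0.1.

The weight spectral sequence starts with $\mathsf{Pois}_n$, whose part of weight $w$ lies in degree $(1-n)w$. Its higher differentials raise both weight and degree, and hence vanish. Each degree contains only one weight, so the homology operad equals its associated graded. ∎

**0.5. Construction (The Lie algebra of an operad).** Let $\mathsf{Pois}_d\to\mathsf P$ be a morphism of dg-operads. Let $\mathsf P(\pi)$ be the free $\mathsf P$-algebra on a generator $\pi$ of degree $d$, and set
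$$L(\mathsf P)=\mathsf P(\pi)[d].$$
Let $F\bullet G$ be the sum of all substitutions of $G$ for one occurrence of $\pi$ in $F$. This is a pre-Lie product, and we give $L(\mathsf P)$ its commutator as Lie bracket.

The element $E=\frac12\lambda(\pi,\pi)$ has degree $1$ and satisfies $E\bullet E=0$. We add $[E,-]$ to the internal differential of $L(\mathsf P)$. Since $E\bullet F=\pm\lambda(\pi,F)$, the total differential is a derivation of the commutative product of $\mathsf P(\pi)$. All these structures are natural in $\mathsf P$.

We also need a form of the Hochschild–Kostant–Rosenberg theorem. Let $C=\mathbb S^c(V)$ be the cofree conilpotent cocommutative coalgebra on a dg-module $V$, including its group-like element $1$. Let $K_m(C)$ be the free $\mathsf{Pois}_m$-algebra on $C\otimes\pi$, where now $\pi$ has degree $m$. Add to its internal differential the difference between $\lambda(\pi,-)$ and the derivation
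$$a\pi\mapsto\tfrac12\sum\pm\lambda(a'\pi,a''\pi)$$
defined by the coproduct.

**0.6. Lemma.** *The inclusion $\mathbb S^{\geq1}(V\pi)\to K_m(C)$ is a quasi-isomorphism.*

*Proof.* The complex $K_m(C)$ is the non-unitary symmetric algebra on a shifted free Lie algebra. The differential sends $\pi$ to $\pm\frac12\lambda(\pi,\pi)$. On $a\pi$, for $a$ in the kernel of the counit, only the reduced coproduct remains.

This dg Lie algebra is therefore the free product of the acyclic Lie algebra generated by $\pi$ and Quillen's construction $\mathcal L(C)$. The first factor does not affect homology, as one sees on enveloping algebras. Since $C$ is the Chevalley–Eilenberg coalgebra of an abelian Lie algebra, the inclusion of $V\pi$ in $\mathcal L(C)$ is a quasi-isomorphism [Q, Appendix B]. We conclude by the Künneth formula. ∎

## 1. Operads of oriented graphs

**1.1. Recollections (The oriented graph complex).** A graph is *oriented* if its edges are directed and it has no directed cycle. Multiple edges are allowed. Let $\mathsf O(r)$ be spanned by the oriented graphs on the vertices $1,\dots,r$. Edges have degree $-n$ and are permuted with Koszul signs. Composition inserts a graph in a vertex and reconnects the incident edges in all ways.

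There is an injective morphism $\mathsf{Pois}_d\to\mathsf O$. It sends $\mu$ to the edgeless graph and $\lambda$ to $(1\to2)+(-1)^d(2\to1)$. It is the usual embedding in the operad of graphs [W1, §3], followed by the sum over edge directions.

We set $\mathfrak g=L(\mathsf O)$. This dg Lie algebra is spanned by possibly disconnected oriented graphs with unnumbered vertices. The commutative product is disjoint union, and $E$ is the graph with two vertices and one edge. We give a graph with $v$ vertices and $e$ edges the weight $e-v+1$. The bracket is additive in weight, and
$$e=\text{degree}+d\cdot\text{weight}.\tag{2}$$

The differential splits a vertex in two or attaches a univalent vertex. We use two familiar sign rules, which also apply to the operads defined below.

- Attaching a univalent vertex cancels against the splitting which creates the same univalent vertex.
- The terms which lengthen a path by splitting one of its vertices have alternating signs along the path, because a vertex together with an edge has odd degree.

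Let $GC^{or}_d\subset\mathfrak g$ be spanned by the connected graphs whose vertices are at least bivalent. Willwacher's theorem [W2, Theorem 1] gives an isomorphism
$$H^*(GC^{or}_d)\cong H^*(GC^2_n)$$
which preserves degree and loop order. We use it to identify $\mathcal H$ with $H^*(GC_d^{or})[-d]$.

By (2), a class of loop order $g$ with $e'$ edges in $GC_n^2$ has $e=e'+g$ edges in $GC_d^{or}$. Since $e'\geq g$, every nonzero class satisfies
$$e\geq2g.\tag{3}$$

**1.2. Construction (The twisted operad).** Let $\tilde{\mathsf T}(r)$ be spanned by oriented graphs with $r$ numbered vertices and any number of unnumbered *black* vertices of degree $d$. We regard a black vertex as an occurrence of a variable $b$ in a free $\mathsf O$-algebra.

For $z\in\mathfrak g$, let $\Gamma\bullet z$ be the sum of the insertions of $z$ in the black vertices of $\Gamma$. Let $z_1\in\tilde{\mathsf T}(1)$ be the part of $z(b+x)$ which is linear in $x$. The operations $-\bullet z$ define a right Lie action by derivations, and the chain rule reads
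$$(z\bullet z')_1=z_1\bullet z'+z_1\circ_1z'_1.\tag{4}$$
It follows that
$$D_z\Gamma=z_1\circ_1\Gamma-(-1)^{|z||\Gamma|}\Big(\sum_i\Gamma\circ_iz_1+\Gamma\bullet z\Big)\tag{5}$$
defines a morphism of Lie algebras $z\mapsto D_z$ to the derivations of $\tilde{\mathsf T}$. This is operadic twisting [DW]. We take $\partial=D_E$ as differential.

Let $\mathsf T\subset\tilde{\mathsf T}$ be spanned by the graphs in which every component contains a numbered vertex. Connected graphs $z$ act on $\mathsf T$. We have morphisms of dg-operads
$$\mathsf{Pois}_d\to\mathsf T\xrightarrow{\ \epsilon\ }\mathsf O,$$
where $\epsilon$ kills every graph with a black vertex.

**1.3. Proposition.** *The morphism $\mathsf{Pois}_d\to\mathsf T$ is a quasi-isomorphism.*

*Proof.* Its composite with $\epsilon$ is injective. It is therefore enough to show that $\dim H^*(\mathsf T(r))\leq r!$. For the induction, put $\mathsf T(0)=\Bbbk$.

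If the vertex $r$ is univalent, its *tail* is the longest path starting at $r$ whose intermediate vertices are black and bivalent. Let $k$ be the length of the tail and $y$ its end. If $r$ is not univalent, put $k=0$ and $y=r$. There are three types of graph:

1. $y$ is black and at least trivalent, or $r$ is at least bivalent;
2. $y$ is a numbered vertex different from $r$;
3. $y$ is black and univalent, or $r$ is isolated.

A term of $\partial$ adds one edge and raises $k$ by at most one. Thus the number of edges outside the tail defines a filtration, which is finite in each degree and weight. The leading differential lengthens the tail and preserves the type.

An edge of the tail lies on no cycle, so its direction is unconstrained. Choose a basis $s,t$ of the span of the two directions, with $s$ corresponding to $\lambda$. Tails are then words $s^{k_0}ts^{k_1}\cdots ts^{k_p}$.

In types 1 and 2, the differential inserts $s$ at each vertex of the tail, with alternating signs. On each block it sends $s^j$ to $\pm s^{j+1}$ for $j$ even, and to zero for $j$ odd. Hence type 1 is acyclic. In type 2 the empty word is missing, and only the word $s$ survives. In type 3 the insertion at $y$ is cancelled. This reverses the parity rule in the last block, and only the empty word survives.

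The next page thus consists of $r$ copies of the complex $\mathsf T(r-1)$. The bound follows. ∎

**1.4. Construction (Graphs with numbered sinks).** A *sink* is a vertex without outgoing edges. The graphs of $\tilde{\mathsf T}$ whose numbered vertices are sinks span a graded suboperad. Within it, the graphs with a black sink span an ideal. This ideal is stable under all operations $-\bullet z$, because every nonempty oriented graph has a sink.

Let $\mathsf G$ be the quotient. It is spanned by the oriented graphs whose sinks are exactly the numbered vertices. Define the weight of such a graph to be its number of edges minus its number of black vertices. This weight is non-negative, and $\mathsf G(r)$ is finite dimensional in each degree and weight.

Let $p:\tilde{\mathsf T}(1)\to\mathsf G(1)$ retain the graphs whose only sink is the numbered vertex. Every other graph has a black sink, which persists when we insert a graph in the numbered vertex. Also, insertion in a sink adds no outgoing edge to the inserted graph. Hence $p$ preserves composition, and it commutes with $-\bullet z$.

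Relation (4) therefore holds in $\mathsf G$ with $p(z_1)$ in place of $z_1$. With this replacement, (5) defines an action of the *whole* Lie algebra $\mathfrak g$ on $\mathsf G$, including its disconnected graphs. The derivation $D_z$ has the same weight as $z$. We again put $\partial=D_E$. This differential splits black vertices, splits a black vertex with one outgoing edge off a numbered vertex, and attaches univalent black sources.

For a decomposition $\{1,\dots,r\}=S\sqcup T$, let $Y(S,T)\subset\mathsf G(r)$ be spanned by the graphs in which no component is a tree and all vertices of $S$ are univalent. It is a subcomplex, by the first sign rule of §1.1.

**1.5. Lemma.** *We have $\dim H^*(\mathsf G(r))\leq r!$. The complex $Y(S,T)$ is acyclic whenever $T\neq\varnothing$.*

*Proof.* We treat both complexes together, with $\mathsf G(0)=\Bbbk$. Fix a numbered vertex $i$, which we take in $T$ in the second case.

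*Step 1.* Start at $i$. Move against the direction of the edges as long as the current vertex has exactly one incoming edge and the origin of that edge has exactly one outgoing edge. Suppose we stop after $k$ steps at a vertex $y$. There are three possibilities:

- (a) $y$ has at least two incoming edges;
- (b) $y$ has no incoming edge;
- (c) $y$ has one incoming edge, whose origin has at least two outgoing edges.

The graphs of type (a) span a subcomplex. Filter it by the number of black vertices minus $k$. The leading differential lengthens the path and is an alternating sum of $k+1$ equal terms. Hence this subcomplex is acyclic, and we pass to the quotient.

In the quotient, types (b) and (c) form separate summands. The leading differential has $k$ terms in type (b), since the term at the source cancels. It has $k+2$ terms in type (c), since the origin of the last edge also contributes. In both cases the subcomplex with $k\geq1$ is acyclic.

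Type (b) thus leaves the graphs in which $i$ is isolated. These give a copy of $\mathsf G(r-1)$ in the first case and do not occur in the second. Type (c) leaves a quotient complex $B$, spanned by the graphs in which $i$ is univalent and its neighbour $x$ has another outgoing edge.

*Step 2.* Consider a graph of $B$. Suppose that $x$ has no incoming edge and exactly two outgoing edges. Follow the second edge through black vertices with one incoming and one outgoing edge, up to the first vertex $y$ of another kind. Let $k\geq1$ be the length of this path. In all other cases, put $k=0$ and $y=x$.

Remove $i$, its edge, and the path, keeping $y$. We obtain a graph with a distinguished vertex $y$ which is not a univalent black source. Conversely, such a pair arises from exactly one graph for each $k\geq0$ if $y$ is black, and for each $k\geq1$ if $y$ is numbered.

Filter $B$ by the number of black vertices minus $k$. The leading differential is again an alternating sum of $k+1$ equal terms. Only the graphs with $y$ numbered and $k=1$ survive. The next differential is $\partial$ on the remaining graph.

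For $\mathsf G(r)$, we obtain $r-1$ further copies of $\mathsf G(r-1)$, which proves the bound. For $Y(S,T)$, the vertex $y$ must have another incident edge, since otherwise its component would be a tree. We obtain one copy of $Y(S,T\setminus\{i\})$ for each $y\in T\setminus\{i\}$. Acyclicity follows by induction on $|T|\geq1$. ∎

## 2. From oriented graphs to obstruction classes

**2.1. Construction (The comparison morphism).** By Koszul duality, morphisms $\mathsf M\to\mathsf G$ are the Maurer–Cartan elements, supported in arities $\geq2$, of the Lie algebra
$$\mathfrak e=\prod_{r\geq1}\big(\mathsf G(r)\otimes\mathsf{Pois}_n(r)\otimes f^{\otimes r}\big)_{\Sigma_r}[n].$$
Here $f$ has degree $n$, and the bracket is the commutator of the operation $\circ$ of substitution for $f$. Let $\nu\in\mathfrak e$ be the multiple of $\mu\otimes\lambda$ which encodes the commutative product of $\mathsf G$.

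Let $\mathfrak h\subset\mathfrak e$ be the subspace of *hairy graphs*. These are the elements whose numbered vertices are univalent and whose factor in $\mathsf{Pois}_n(r)$ is the commutative product. Among the elements with this second factor, $\mathfrak h$ is the kernel of $[\nu,-]$, since this kernel consists of the multiderivations of $\mu$. It follows that $\mathfrak h$ is a Lie subalgebra stable under $\partial$.

A hair, consisting of an edge and a copy of $f$, has degree zero. Let $\ell_k$ be the black vertex with $k$ hairs, and put $\Pi=\sum_{k\geq1}\ell_k/k!$. We have $\ell_1=p(E_1)$ and
$$\Pi\circ\Pi+\Pi\bullet E=0.$$
Indeed, $\Pi\circ\Pi=\frac12[\Pi,\Pi]$ is hairy. Both terms therefore consist of two black vertices joined by an edge, with $j\geq0$ hairs on its origin and $k\geq1$ hairs on its end. In both, the coefficient is $\pm1/(j!\,k!)$. The signs do not depend on $j$ and $k$, because hairs have degree zero. They are opposite for $(j,k)=(0,1)$, by (4) and $E\bullet E=0$.

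Consequently $\alpha_0=\nu+\Pi-\ell_1$ is a Maurer–Cartan element. It defines a weight-preserving morphism $\alpha_0:\mathsf M\to\mathsf G$.

**2.2. Proposition.** *The morphism $\alpha_0$ is a quasi-isomorphism.*

*Proof.* Consider the graphs which have a vertex with at least two incoming edges, or a black vertex with exactly one outgoing edge. They span a subcomplex of $\mathsf G(r)$. The quotient is spanned by forests of rooted trees with numbered leaves.

Products of composites of the $\ell_k$, $k\geq2$, define a chain map $(\mathsf{Com}\circ\mathsf{Lie}_\infty)(r)\to\mathsf G(r)$, with the appropriate shift on $\mathsf{Lie}_\infty$. Its composite with the projection to forests is bijective. Hence the image of $H^*(\alpha_0)$ has dimension $r!$ in arity $r$. Lemma 1.5 finishes the proof. ∎

From now on, $\mathfrak e$ carries the differential $\partial+[\alpha_0,-]$. Its subcomplex of arities $\geq2$ is $\operatorname{Der}(\mathsf M,\mathsf G)[-1]$.

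**2.3. Lemma.** *The inclusion $\mathfrak h\subset\mathfrak e$ is a quasi-isomorphism.*

*Proof.* Filter by the number of edges. Only $[\nu,-]$ remains in the associated graded complex.

Fix the black vertices and the edges between them. Fix also the origins of the $N$ edges which end at numbered vertices, and label these $N$ edges. Record at each numbered vertex the set of edges ending there. This identifies our complex with the part of $K_n(\mathbb S^c(\Bbbk^N))$ which is linear in each basis vector of $\Bbbk^N$.

By Lemma 0.6, its cohomology is spanned by the commutative products in which each vertex receives exactly one edge. These are the hairy graphs. Forgetting the labels amounts to taking coinvariants under a finite group, which is exact. ∎

Let $X\subset\mathfrak g$ be spanned by the graphs with at least two components, no tree component, and no univalent sink. It is a subcomplex. Its graphs without univalent vertices span a direct summand, the complement being spanned by the graphs with a univalent source. This summand is $\mathbb S^{\geq2}(GC_d^{or}[-d])[d]$. Hence
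$$\mathbb S^{\geq2}(\mathcal H)[d]\subset H^*(X).$$

**2.4. Theorem.** *The chain map $X\to\operatorname{Der}(\mathsf M,\mathsf G)$ given by $z\mapsto D_z\alpha_0$ is injective in cohomology.*

*Proof.* A graph $z\in X$ has at least two sinks, so $p(z_1)=0$ and $\ell_1\bullet z=0$. Thus $D_z\alpha_0=\pm\Pi\bullet z$. This is the hairy graph obtained by adding hairs to $z$ in all ways which leave no black sink.

The differential of $\mathfrak h$ preserves the number of components and their loop orders. So the hairy graphs with at least two components and no tree component form a direct factor $\mathfrak h'$. By Lemma 2.3, it suffices to prove that $X\to\mathfrak h'$ is a quasi-isomorphism, up to the degree shift.

Filter $X$ by the number of sinks and $\mathfrak h'$ by the number of hairs. Up to shift and sign representation, the graded piece of $\mathfrak h'$ with $r$ hairs consists of the coinvariants of the disconnected part of $Y(\{1,\dots,r\},\varnothing)$. The associated graded map adds one hair to each sink. It is injective. Its image comes from the span $I(r)$ of the graphs in which every hair starts at a vertex with no other outgoing edge and at least two incoming edges. We must show that
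$$I(r)\subset Y(\{1,\dots,r\},\varnothing)\tag{6}$$
is a quasi-isomorphism.

For a decomposition $\{1,\dots,r\}=S\sqcup U\sqcup T$, let $Y(S,U,T)$ be the quotient of $Y(S,U\cup T)$ by the graphs in which some vertex of $U$ is univalent. For $i\in U$, we have an exact sequence
$$0\to Y(S\cup\{i\},U\setminus\{i\},T)\to Y(S,U\setminus\{i\},T\cup\{i\})\to Y(S,U,T)\to0.$$
By Lemma 1.5 and induction on $|U|$, the complex $Y(S,U,T)$ is acyclic whenever $T\neq\varnothing$.

For $T=\varnothing$, the middle term is therefore acyclic, and the connecting map is a quasi-isomorphism. On graphs, this map is the component of $\partial$ which moves all edges at $i$ to a new black vertex. Starting from $U=\{1,\dots,r\}$, compose these $r$ connecting maps. The composite is injective and has image $I(r)$. This proves that (6) is a quasi-isomorphism. All these maps preserve the number of components, so the conclusion also holds for the disconnected part. ∎

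We define $\kappa$ by restricting this map to $\mathbb S^{\geq2}(\mathcal H)[d]$ and using the isomorphism $H^*(\operatorname{Der}\mathsf M)\cong H^*(\operatorname{Der}(\mathsf M,\mathsf G))$.

## 3. The solution of the Maurer–Cartan equation

**3.1. Construction (The auxiliary Lie algebra).** Let $\mathfrak a$ be a weight graded dg Lie algebra, with a weight-preserving morphism to $GC_d^{or}$. Assume that $\mathfrak a$ has an additional grading by $\mathbb N^q\setminus\{0\}$, with finite dimensional pieces, which its bracket and differential respect. We call this the *multidegree*.

The Lie algebra $\mathfrak a$ acts on $\mathsf T$. Form the semidirect product
$$\mathsf Q=\mathsf T\rtimes U\mathfrak a,\qquad\mathsf Q(r)=\mathsf T(r)\otimes(U\mathfrak a)^{\otimes r}.$$
In this operad, each $a\in\mathfrak a$ is a unary operation whose commutator with $\Gamma\in\mathsf T$ is $D_a\Gamma$. Every term of $D_a\Gamma$ has a black vertex. Hence $\epsilon$ extends to a morphism $\mathsf Q\to\mathsf O$ which kills $\mathfrak a$. We obtain a morphism of dg Lie algebras
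$$\epsilon:\mathfrak l=L(\mathsf Q)\longrightarrow\mathfrak g$$
which also preserves the commutative products.

We define the weight on $\mathfrak l$ as in §1.1, adding the weights of the factors in $U\mathfrak a$. Then $\epsilon$ preserves weight.

For $\alpha\in\mathbb N^q$, let $F_\alpha\mathfrak l$ be spanned by the elements whose factors in $U\mathfrak a$ have total multidegree $\beta\leq\alpha$, in the componentwise order. A composition either keeps an element of $\mathfrak a$ or lets it act on $\mathsf T$. Thus $F_\alpha\mathfrak l$ is a subcomplex, and both the bracket and the product send $F_\alpha\mathfrak l\otimes F_{\alpha'}\mathfrak l$ to $F_{\alpha+\alpha'}\mathfrak l$.

**3.2. Lemma.** *Let $a\in\mathfrak a$ be a cocycle of multidegree $\alpha$, with image $z\in GC^{or}_d$. There is a cocycle $\tilde a\in F_\alpha\mathfrak l$ such that $\epsilon(\tilde a)=z$.*

*Proof.* Pairs of elements of the free $\mathsf O$-algebra on $b,\pi$ form a pre-Lie algebra under substitution. We view them as vector fields in these two variables. To $y\in\mathfrak g$, assign
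$$\hat y=\big(y(b),\ y(b+\pi)-y(b)\big).$$
In the coordinates $b$ and $b+\pi$, this is the diagonal vector field. So $y\mapsto\hat y$ preserves brackets.

Write $\hat y=y^0+y^+$, where $y^0=(y(b),y_1(\pi))$ and $y^+$ collects the terms of the second component that contain $\pi$ at least twice. The map $y\mapsto y^0$ also preserves brackets. On vector fields with zero first component, the bracket with $y^0$ is $D_y$, by (5).

We have $E^+=\frac12\lambda(\pi,\pi)$, and $z^+\in L(\mathsf T)$ because $z$ is connected. The relations $[\hat E,\hat z]=0$ and $[E^0,z^0]=0$ give
$$\partial z^++[E^+,z^0]+[E^+,z^+]=0.$$
In $\mathfrak l$, the bracket with $a\pi$ also acts on $L(\mathsf T)$ by $D_z$. The equation therefore says that $\tilde a=a\pi+z^+$ is a cocycle. Setting $b=0$ gives $\epsilon(\tilde a)=z$. ∎

**3.3. Proposition.** *The complex $F_\alpha\mathfrak l$ has a finite filtration whose associated graded complex has cohomology*
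$$\bigoplus_{\beta\leq\alpha}\mathbb S^{\geq1}\big(H^*(\mathfrak a)\pi\big)_\beta[d].$$
*A product of $c$ factors $a_j\pi$ has weight $1-c+\sum_j\operatorname{weight}(a_j)$.*

*Proof.* Filter by the sum of the entries of the multidegree. In the associated graded operad, $\mathfrak a$ acts trivially on $\mathsf T$. In a fixed multidegree, degree and weight, the number of vertices is bounded. We can therefore filter by arity and use Proposition 1.3 to replace $\mathsf T$ by $\mathsf{Pois}_d$.

The resulting complex $L(\mathsf{Pois}_d\rtimes U\mathfrak a)$ is $K_d(U\mathfrak a)[d]$. By the Poincaré–Birkhoff–Witt theorem, $U\mathfrak a\cong\mathbb S^c(\mathfrak a)$ as a dg-coalgebra. Now apply Lemma 0.6. ∎

**3.4. Theorem.** *Let $\xi$ be as in Theorem B′, of weight $W$. There is a Maurer–Cartan series $\rho=\rho_W+\rho_{2W}+\cdots$ in $\mathfrak g$, indexed by weight, such that $\rho_W\in X$ represents $\xi$.*

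*Proof.* Since $\xi\neq0$, the classes $\theta_1,\theta_2,\theta_3$ are linearly independent. Extend them to a homogeneous basis of $\mathcal H$. Write $\xi=\xi_1+\dots+\xi_p$ as a sum of scalar multiples of monomials. Each monomial contains each of $\theta_1,\theta_2,\theta_3$ exactly once.

Let $\theta_1,\dots,\theta_q$ be the basis elements which occur. Represent $\theta_i$ by a cocycle $z_i\in GC_d^{or}$ with $e_i$ edges and loop order $g_i$. Let $\mathfrak a$ be the free Lie algebra on generators $a_i\mapsto z_i$, with zero differential. Its multidegree counts the occurrences of each generator.

Let $\alpha_j$ be the multidegree of $\xi_j$. By multiplying the cocycles $\tilde a_i$, we lift $\xi_j$ to a cocycle $\tilde\xi_j\in F_{\alpha_j}\mathfrak l$ of degree $1$ and weight $W$.

*Claim.* If $\alpha$ is a sum of $m\geq2$ of the $\alpha_j$, repetitions allowed, then $H^2(F_\alpha\mathfrak l)$ vanishes in weight $mW$.

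Suppose not. By Proposition 3.3, there is a nonzero product of Lie words, of some multidegree $\beta\leq\alpha$, which has degree $2$ and weight $mW$. Put $u_i=\alpha_i-\beta_i\geq0$, where the subscript $i$ now denotes the $i$th entry. Let $t$ be the total number of brackets in these Lie words.

For any product of Lie words, the quantity $\text{degree}+d\cdot\text{weight}$ is the sum of the $e_i$ over its letters. Applied to the $\xi_j$ and to our product, this gives
$$\sum_i\alpha_ie_i=m+dmW,\qquad\sum_i\beta_ie_i=2+dmW.$$
Therefore
$$\sum_iu_ie_i=m-2.\tag{7}$$
The formula for the weight gives
$$mW=m+\sum_i\alpha_i(g_i-1),\qquad mW=1+t+\sum_i\beta_i(g_i-1).$$
Therefore
$$t=m-1+\sum_iu_i(g_i-1).\tag{8}$$

Our product contains at least $3m-\sum_iu_i$ letters equal to $a_1$, $a_2$ or $a_3$. At most three of these are factors of length one, because $a_1\pi$, $a_2\pi$ and $a_3\pi$ have odd degree. The factors of length at least two contain at most $2t$ letters in all. Hence $3m-\sum_iu_i\leq3+2t$. Using (8), (3) and (7) in turn, we obtain
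$$m-1\leq\sum_iu_i(2g_i-1)\leq\sum_iu_ie_i=m-2.$$
This contradiction proves the claim.

We now construct elements $r_{\mathbf m}$ of degree $1$, for $\mathbf m\in\mathbb N^p\setminus\{0\}$. The element $r_{\mathbf m}$ will have weight $|\mathbf m|W$ and will lie in $F_\alpha\mathfrak l$ for $\alpha=\sum_jm_j\alpha_j$. For the unit vectors $\mathbf m$, take the $\tilde\xi_j$. For $|\mathbf m|\geq2$, the element
$$-\tfrac12\sum_{\mathbf m'+\mathbf m''=\mathbf m}[r_{\mathbf m'},r_{\mathbf m''}]$$
is a cocycle of $F_\alpha\mathfrak l$, by induction and the Jacobi identity. By the claim it has a primitive, which we take as $r_{\mathbf m}$.

The series $\rho=\sum_{\mathbf m}\epsilon(r_{\mathbf m})$ has finitely many terms in each weight and satisfies the Maurer–Cartan equation. Its first term is the combination of disjoint unions of the $z_i$ which represents $\xi$. ∎

**3.5. Theorem.** *Let $n$ be even. There is a Maurer–Cartan series $\rho=\rho_1+\rho_2+\cdots$ in $\mathfrak g$, indexed by weight, such that $\rho_1\in X$ represents $\tau^{(n+2)/2}$.*

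*Proof.* We use the Moyal element which also appears in [CMW]. Edges now have even degree. For a variable $u$ of degree $n$, the operation $*=\exp(u\cdot(1\to2))$ of $\mathsf O(2)[[u]]$ is associative. Since $\pi$ has odd degree, $\mu(\pi,\pi)=0$. Associativity shows that
$$u^{-1}\,\pi*\pi=E+uz_1+u^2z_2+\cdots$$
has square zero for the product $\bullet$.

Here $z_k$ is a multiple of the graph with two vertices and $k+1$ parallel edges. It has weight $k$ and degree $1-kn$. The cocycle $z_1$ is nonzero. It is not a coboundary, because an oriented graph with one vertex has no edge. So it represents a nonzero multiple of $\tau$.

Let $\mathfrak a$ be the free Lie algebra on generators $a_k\mapsto z_k$, with differential
$$a_k\mapsto-\tfrac12\sum_{i+j=k}[a_i,a_j].$$
Use the weight as multidegree. This is Quillen's construction on the coalgebra dual to $\Bbbk[u]$, so $H^*(\mathfrak a)=\Bbbk a_1$, as in Lemma 0.6.

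The powers $(a_1\pi)^c$ have odd degree $2c-d$ in $\mathfrak l$. By Proposition 3.3, each $F_\alpha\mathfrak l$ has cohomology in odd degrees only. Hence $H^2(\mathfrak l)=0$.

Any multiple of the cocycle $\tilde a_1^{(n+2)/2}$ has degree $1$ and weight $1$. It therefore extends, weight by weight, to a Maurer–Cartan series in $\mathfrak l$. Choose the multiple which maps to $\tau^{(n+2)/2}$, and apply $\epsilon$. ∎

## 4. Conclusion of the proofs

*Proof of Theorems A′ and B′.* Let $\xi$ be the element in either statement, let $W$ be its weight, and let $\rho$ be the series given by Theorem 3.5 or 3.4. Since $z\mapsto D_z$ preserves brackets, $\partial+D_\rho$ is a differential on $\hat{\mathsf G}$.

By Proposition 2.2 and Lemma 0.4, the resulting operad has homology $\mathsf{Pois}_n$, and its minimal model satisfies $[\delta_W]=\kappa(\xi)$. This class is nonzero by Theorem 2.4. Proposition 0.3, applied with $\delta''=\delta$, shows that the operad is not formal.

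We make the operad unitary by adding the empty graph in arity zero. Composition with this graph deletes an isolated numbered vertex, and gives zero at a vertex which is not isolated. The operators (5) remain derivations and vanish on the empty graph. The last paragraph of the proof of Lemma 0.4 then identifies the homology with $\mathsf{Pois}_n^+$.

Finally, we keep the elements of negative degree and the cocycles of degree zero. They form a quasi-isomorphic suboperad $\mathsf P_\xi$, which is the required exotic chain $E_n$-operad. ∎

*Proof of Theorem B.* We use three known supplies of classes in $\mathcal H$.

- There are nonzero classes of odd degree in every odd loop order $g\geq3$. For $n$ even, we take the wheel classes, with $2g$ edges [W1]. For $n$ odd, we take trivalent classes, with $3g-3$ edges. For example, the theta graph with $g-2$ bubbles inserted in an edge is detected by the weight system of $\mathfrak{sl}_2$.
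- There is a nonzero class $\omega$ of loop order $6$, with $15$ edges for $n$ even and $12$ edges for $n$ odd (see [KWZ], and also [NW] in the odd case). Its degree in $\mathcal H$ is $16-5n$ or $13-5n$ respectively. This degree is even and negative for $n\geq3$.
- The loop with $l$ edges gives a nonzero class of degree $l+1$ whenever $l\equiv2n+1\pmod4$ [W1, Proposition 3.4].

The dimension of the space of quadratic expressions in loop classes of degree $4s$ tends to infinity with $s$. Choose $s$ and a subspace $V$ of dimension $N+1$ in this space. Choose also six classes $\theta_1,\dots,\theta_6$ of the first kind, of distinct loop orders, whose degrees are congruent modulo $4$.

Let $j$ be a large odd integer. The degrees of the $\theta_i$ are odd, so there is an $a\in\{3,4,5,6\}$ for which
$$n+2-4s-\deg(\theta_1\cdots\theta_a\,\omega^j)$$
is divisible by $4$. For $j$ large, this number is the degree of a product $\eta$ of two loop classes. The linear map
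$$x\mapsto\xi_x=\theta_1\cdots\theta_a\,\omega^j\,\eta\,x$$
is injective on $V$. Its values have degree $n+2$ and a common weight $W$. This weight is even and at least $5j$.

For each line in $V$, choose a generator $x$ and put $\mathsf P_x=\mathsf P_{\xi_x}$. These operads are pairwise inequivalent by Proposition 0.3 and the injectivity of $\kappa$.

All terms of $\rho$ have even weight. Multiplication by $(-1)^w$ in weight $w$ is therefore an involution of $\mathsf P_x$, and it fixes $\mu$ and negates $\lambda$.

By (1), the perturbation takes values in trees with at least $2+(n-1)W$ vertices. It vanishes in arities $\leq R$ once $j$ is large enough. ∎

*Proof of Theorem A.* Use Theorem A′ for $n=2$ and Theorem B for $n\geq3$. ∎
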